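\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\title{Optimal index bounds for SFT moduli spaces of Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Legendrian link $\Lambda$ in the standard contact $\R^3$ can be isotoped so that all holomorphic curves $U$ on $\R\times\Lambda$, other than covers of trivial strips, satisfy
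\[
\ind(U)\geq \max(p,2m)-\chi .
\]
Here $p$ is the number of positive punctures, $m$ is the largest multiplicity of the projection of $U$ to $\C$, and $\chi$ is the Euler characteristic of the domain. It follows that
\be
\item a curve of genus $g\geq1$ has index at least $2g+3$,
\item the interior of a curve of index at most $2$ projects to an embedding, and
\item immersed curves of every index and genus are Fredholm regular.
\ee
The numbers in (1) and (2) cannot be improved for any link by any isotopy. Annuli of index at most $2$ can be removed from a knot exactly when it is smoothly trivial. These results sharpen a theorem of Avdek on curves of index at most $2$, which we also extend to contactizations of all Liouville surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Give $\R^3=\R_t\times\C_{x,y}$ the contact form $dt-y\,dx$. Let $\Lambda\subset\R^3$ be a Legendrian link and let $\lambda$ be its projection to $\C$. We call $\Lambda$ \emph{generic} if the only singularities of $\lambda$ are transverse double points. Symplectic field theory (SFT) \cite{EGH} studies $\Lambda$ through holomorphic maps
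\[
U=(s,t,u):\dot\Sigma\to\R\times\R\times\C,\qquad U(\partial\dot\Sigma)\subset\R\times\Lambda .
\]
The domain is a compact connected Riemann surface $\Sigma$ with finitely many boundary punctures, at which $U$ is positively or negatively asymptotic to Reeb chords. By a \emph{curve} we mean such a map with $u$ non-constant. This excludes only constant maps and branched covers of trivial strips.

We allow any \emph{admissible} almost complex structure $J$. This means that $J$ is invariant under translations in $s$ and $t$, that $J\partial_s=\partial_t$, and that $J$ projects to a complex structure on the plane inducing the usual orientation. The standard complex structure is admissible, and so is the lift of $i$ to the contact planes.

Disks can be read off from $\lambda$, and counting them gives the invariants of Chekanov \cite{Ch} and Ng \cite{Ng2}. For other domains, a map $u$ lifts to a curve only if a transcendental obstruction vanishes. Avdek \cite[Theorem 1.2]{Av} showed that an isotopy to \emph{left-right-simple} position avoids this difficulty for rigid curves. In that position, index $1$ curves are disks with at most two positive punctures and embedded projection. Index $2$ curves are disks with at most three positive punctures or annuli with at most two, and their projections are simply covered and have no interior critical points.

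\begin{q}\label{Q}
How far can a Legendrian isotopy restrict the curves of each index?
\end{q}

\subsection{Main results}

Write $g$ for the genus of $\Sigma$, $b$ for its number of boundary components, $\chi=2-2g-b$, and $p$ for the number of positive punctures. The \emph{multiplicity} $m$ of $U$ is the largest number of preimages under $u$ of a point outside $\lambda$. By the open mapping theorem, $m=1$ exactly when $u$ embeds the interior of $\Sigma$. To \emph{cut a slit} in $u$ is to cut the domain open along a compact embedded interior arc whose image runs along a strand of $\lambda$.

\begin{thm}\label{Thm:Main}
Every Legendrian link in $\R^3$ is Legendrian isotopic to a generic link on which, for every admissible $J$, every curve satisfies
\begin{equation}\label{Eq:Main}
\ind(U)\geq\max(p,2m)-\chi .
\end{equation}
In addition, the following hold.
\be
\item Curves of index $1$ are disks with $p\leq2$ and with $u$ an embedding. They are finite in number up to reparameterization and translation.
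\item Curves of index $2$ have $m=1$. Each is a disk with $p\leq3$ or an annulus whose projection is an index $1$ disk with one slit. More generally, if $\ind(U)=2-\chi$, then $u$ is obtained from the projection of an index $1$ disk by cutting $\ind(U)-1$ disjoint slits.
\item If $g\geq1$, then $\ind(U)\geq2g+b+2$. In particular, all curves of index at most $4$ have genus zero.
\item The map $u$ has at most $\max(\ind(U)-2,0)$ interior critical points, counted with multiplicity.
\item Every immersed curve is Fredholm regular. After an arbitrarily small admissible perturbation of $J$, so is every curve of index at most $3$.
\ee
\end{thm}

Item (1) restates the first half of Avdek's theorem for the new position, and item (2) strengthens the second half. Our next result describes curves which no isotopy can remove.

\begin{thm}\label{Thm:Sharp}
Let $\Lambda\subset\R^3$ be any generic Legendrian link and let $J$ be admissible.
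\be
\item For all $d\geq2$, $g\geq0$ and $1\leq b\leq d$, there is a curve of type $(g,b)$ with $m=d$ and $\ind(U)=2d-\chi$, for which $u$ has $\ind(U)-d$ interior critical points. For $(d,g,b)=(2,0,2)$ it has index $4$ and is not regular.
\item If $\Lambda$ is not smoothly an unlink, the curves in (1) can be chosen with $p\geq2d$. There is then also an annulus of index $2$, and curves of type $(g,b)$ with $m=d$ and index $2d-\chi$ exist for all $d\geq2$, $g\geq0$ and $1\leq b\leq2d$.
\item If $\Lambda$ is smoothly an unknot, it is Legendrian isotopic to a generic knot on which all curves of index at most $3$ are disks.
\ee
\end{thm}

So equality in \eqref{Eq:Main} is attained for every link and every topological type of domain. The bound in Theorem \ref{Thm:Main}(4) is optimal in every index, and the number $3$ in Theorem \ref{Thm:Main}(5) cannot be raised. We also obtain exact answers to Question \ref{Q} for genus and for annuli.

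\begin{cor}
For every Legendrian link and every $g\geq1$, the least index of a genus $g$ curve, maximized over generic representatives of the Legendrian isotopy class, equals $2g+3$. A Legendrian knot has a generic representative without annuli of index at most $2$ if and only if it is smoothly unknotted.
\end{cor}

Avdek asks in \cite[Section 1.3]{Av} what happens when $\C$ is replaced by another Liouville domain. We treat all surfaces. Let $P$ be a connected, non-compact surface without boundary, with an exact area form $d\beta$. Give $\R\times P$ the contact form $dt+\beta$. The definitions above carry over unchanged.

\begin{thm}\label{Thm:Surfaces}
Every Legendrian link in $\R\times P$ is Legendrian isotopic to a generic link on which, for every admissible $J$, every curve satisfies
\[
\ind(U)\geq\max(p,2)-\chi\qquad\text{and}\qquad\ind(U)\geq m .
\]
If $u$ is multiply covered, then $\ind(U)\geq3$. Items (1), (4) and (5) of Theorem \ref{Thm:Main} hold. For left-right-simple links in $\R^3$, all of this is true without further isotopy.
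\end{thm}

In particular, \cite[Theorem 1.2]{Av} holds over every such $P$.

\subsection{Counting tangencies}

The proofs concern the \emph{excess}
\[
e(U)=\ind(U)+\chi .
\]
It can be computed by counting tangencies of $u|_{\partial\Sigma}$ with any line field. When every tangency of $\lambda$ faces the unbounded region, all terms in the count are non-negative. Avdek's formula \cite[Theorem 6.6]{Av} is the case of the vertical line field. We put $\lambda$ in a position where the radial line field about almost any point $z$ also has this property. The singularity at $z$ then contributes twice the multiplicity of $u$ over $z$, which gives $e\geq2m$.

\subsection{Related work and further context}

\subsubsection{Dips and nice diagrams}
Our position comes from a plat by inserting a staircase step between consecutive crossings. A step is a version of the splashes of Fuchs \cite{Fu} and the dips of Sabloff \cite[Section 3.1]{Sa}, which were introduced to simplify disks with one positive puncture. What we add is that the resulting diagram can be straightened, and that this controls curves of all topological types. Theorem \ref{Thm:Surfaces} uses finger moves instead, in the spirit of Sarkar and Wang \cite{SW}. For disks in $\R\times P$, see \cite{Bj,DR}.

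\subsubsection{Annuli and transversality}
The lifting obstruction is studied in \cite{Av} and by Dukic \cite{Du}, who builds an invariant from disks and annuli. Both detect annuli by a change of sign of the obstruction, and we do the same in Section \ref{Sec:Annuli}. Our regularity criterion is a version, for boundary punctures, of the automatic transversality theorems of Hofer, Lizan and Sikorav \cite{HLS} and of Wendl \cite{We}. It applies in all genera here because the excess is always positive.

\subsubsection{What remains open}
Apart from the index $2$ annulus, the examples in Theorem \ref{Thm:Sharp}(1,2) are multiple covers, and we do not claim optimality among simple curves. We do not determine the best bound for fixed $m$ when $b>2m$. For instance, we do not know whether pairs of pants of index $3$ can always be removed. We prove \eqref{Eq:Main} only in $\R^3$, and we do not treat higher dimensions.

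\subsection{Organization}

Section \ref{Sec:Normal} constructs the two normal forms. Section \ref{Sec:Moduli} covers lifting and transversality, and Section \ref{Sec:Index} contains the index formulas. Theorem \ref{Thm:Sharp} is proved in Section \ref{Sec:Examples}, and Theorems \ref{Thm:Main} and \ref{Thm:Surfaces} in Section \ref{Sec:Restrictions}.

\section{Background and normal forms for Legendrian links}\label{Sec:Normal}

\subsection{Faces, quadrants and line fields}

Let $\Lambda\subset\R\times P$ be generic, with projection $\lambda\subset P$. A \emph{face} is a component of $P\setminus\lambda$. It is \emph{bounded} if its closure is compact. A quadrant at a double point is \emph{positive} if its oriented boundary arrives along the under-strand and leaves along the over-strand, and \emph{negative} otherwise. Opposite quadrants have the same sign. In oriented coordinates in which neither strand is vertical, the top and bottom quadrants are negative exactly when the over-strand has the smaller slope.

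\begin{defn}
A line field $V$ defined near $\lambda$ is \emph{outward} if it is transverse to both strands at each double point and the following holds at each tangency with $\lambda$. The angle from $V$ to $T\lambda$ has non-zero derivative along $\lambda$, and when $\lambda$ is locally oriented to make this derivative positive, the face on its right is unbounded.

If $V$ is outward, is defined on all of $P$, and runs through the negative quadrants at each double point, we say that $\Lambda$ is \emph{$V$-simple}.
\end{defn}

Left-right-simple links are $V$-simple for the vertical line field. Indeed, their over-strands have the smaller slope, and all local extrema of $x|_\Lambda$ are non-degenerate global extrema.

\begin{defn}
A generic link $\Lambda\subset\R^3$ is \emph{polygonal} if some orientation-preserving diffeomorphism of $\C$ carries $\lambda$ to a curve made of straight segments alternating with arcs, called \emph{bends}, such that
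\be
\item each bend is free of double points and has non-zero curvature in its interior, and
\item the face on the outer side of each bend, away from the center of curvature, is unbounded.
\ee
We call this image of $\lambda$ the \emph{straight model}.
\end{defn}

The straight model need not be the projection of a Legendrian link. We use it only for topological computations.

\subsection{Staircase diagrams}

\begin{prop}\label{Prop:Staircase}
Every Legendrian link in $\R^3$ is Legendrian isotopic to one which is polygonal and is $V$-simple for some line field $V$.
\end{prop}

\begin{proof}
\emph{Resolving a plat.} Put the front in plat position and resolve it as in \cite[Proposition 2.2]{Ng1}. That construction redraws the $N$ strands of the front as straight lines whose slopes increase from bottom to top. Two adjacent strands exchange slopes before they cross or meet in a right cusp.

The diagram $\lambda$ then consists of $N$ strands, which are graphs over the $x$-axis, joined in consecutive pairs by convex caps on the left and on the right. There are crossings $c_1,\dots,c_r$ coming from the front, followed by one crossing for each right cap. At each crossing two adjacent strands exchange levels, and the over-strand has the smaller slope. There are also $x$-intervals $I_0,\dots,I_r$, with $c_i$ between $I_{i-1}$ and $I_i$ and the remaining crossings to the right of $I_r$. Over each $I_i$ the $k$th strand is $y=k$, and its height $t$ increases strictly with $k$.

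\emph{Inserting steps.} Let $L=4N$. Let $F$ be obtained from the function $\max(0,\min(X,L))$ by rounding its two corners over very short intervals, with $F''\neq0$ inside them. Choose $x_i$ in the interior of $I_i$, and put $X=(x-x_i)/\delta$ for a small $\delta>0$. Over $I_i$, replace the $k$th strand by
\[
y=k-F(X+2k\tau),\qquad 0\leq\tau\leq1,
\]
and lower the part of the diagram to the right of $I_i$ by $L$.

At $\tau=0$ this is the effect of the contactomorphism $(t,x,y)\mapsto(t-H(x),x,y-H'(x))$, where $H'(x)=F(X)$. It is contact isotopic to the identity. As $\tau$ increases, the integral of $y\,dx$ along any part of a strand changes by $O(\delta)$. Cancel the total change on each strand by a $C^1$-small bump elsewhere in $I_i$. For small $\delta$, the heights of the strands over $I_i$ stay in the same strict order, so this is a Legendrian isotopy. Carry it out over every $I_i$ and stop at $\tau=1$.

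In the coordinates $(X,y)$ of one step, the $k$th strand descends with slope $-1$ between rounded corners at
\[
A_k=(-2k,\,k),\qquad B_k=(L-2k,\,k-L).
\]
For $j<k$, strand $k$ passes over strand $j$ exactly twice. At $(-k-j,\,j)$, strand $k$ is descending and strand $j$ is horizontal. At $(L-k-j,\,k-L)$, strand $k$ is horizontal and strand $j$ is descending. Over $0\leq X\leq N$, which lies between the two groups of crossings, all strands descend.

Over $X=-2k$, strand $j$ has $y=k-|j-k|$. Over $X=L-2k$, it has $y=k-L+|j-k|$. Hence the upward ray from $A_k$ and the downward ray from $B_k$ miss the rest of $\lambda$. So the outer side of each rounded corner is the unbounded face. The same is true of the caps.

\emph{The line field.} Let $-\vartheta\in(-\pi/2,0)$ be the angle of the descending strands. We take $V$ to depend only on $x$ and to be vertical away from the steps. At a step, its angle is $\pi/2$ up to $X=0$ and decreases to $-\vartheta/2$ over $0\leq X\leq N$. It stays constant until all the $B_k$ have been passed. It then decreases to $-\pi/2$ over a short interval where all strands are horizontal.

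This field is tangent to $\lambda$ only on the caps and at the corners $B_k$. Near those points it is constant and $\lambda$ has non-zero curvature, so $V$ is outward. At the second group of crossings in a step, the over-strand has the larger slope. The negative quadrants there are spanned by the lines of angle between $-\vartheta$ and $0$, and they contain $V$. At all other crossings $V$ is vertical and the over-strand has the smaller slope. Thus the link is $V$-simple.

\emph{The straight model.} Apart from the caps and the rounded corners, $\lambda$ is curved only at the small bumps and where two strands exchange levels. Flatten the bumps. Between two consecutive steps just one pair of strands exchanges levels. Stretch this part of the plane horizontally, and deform the two strands linearly to the straight segments joining their corners. During the deformation they cross each other once and remain between their two levels. If the stretch is large they stay nearly horizontal, so the crossings inside the steps are unaffected.

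To the right of the last step, replace each pair in the same way by two nearly horizontal segments which cross once and are joined by a convex cap. All these changes form an isotopy through generic immersed curves, so they are induced by an isotopy of the plane. The result is a straight model whose bends are the caps and the rounded corners.
\end{proof}

\subsection{Finger moves on an arbitrary surface}

Fix an orientation-preserving immersion $(x,y):P\to\R^2$. One exists because every open Riemann surface immerses holomorphically in $\C$ \cite{GN}. We do not require it to respect $\beta$.

\begin{prop}\label{Prop:Fingers}
Every Legendrian link in $\R\times P$ is Legendrian isotopic to one which is $V$-simple for $V=\ker dx$.
\end{prop}

\begin{proof}
Hamiltonian isotopies of $P$ lift to contact isotopies. Use one to rotate each double point of a generic diagram until the over-strand has the smaller slope. Then perturb so that $x|_\Lambda$ is Morse. It remains to arrange that the face just beyond each local extremum of $x|_\Lambda$ is unbounded. Suppose this fails at a local maximum $q$. Minima are treated in the same way after rotating $\R^2$ by $\pi$.

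A \emph{probe} is a Legendrian arc starting at $q$ along which $dx>0$, with two further properties. Its projection is transverse to $\lambda$, avoids the double points and the other critical points, and ends in a face. At each crossing with $\lambda$, the strand of smaller slope is strictly higher.

We claim that some probe ends in an unbounded face. If not, the projected endpoints of all probes lie in a compact set. Let $x_*$ be the supremum of their $x$-values, and let $z$ be a limit of endpoints with $x(z)=x_*$. Every probe can be prolonged, so all endpoints have $x<x_*$.

Take a probe ending very near $z$. Near $z$, the curve $\lambda$ is empty, a graph, two crossing graphs, or a fold. By inspection, the probe can be continued into $\{x>x_*\}$ without meeting $\lambda$, unless it ends in a wedge between two branches which converge to $z$ from the left. In that case $z$ is a double point or a local maximum.

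Continue the arc inside the wedge up to $z$, where it arrives with some height $t_0$. Let $t_+$ and $t_-$ be the heights at $z$ of the branches bounding the wedge on the sides of larger and smaller $y$. At a double point $t_+>t_-$, by the slope condition. At a maximum $t_+=t_-$, and we perturb the arc so that $t_0\neq t_\pm$. In both cases $t_0>t_-$ or $t_0<t_+$. If $t_0>t_-$, leave the wedge just before $z$ by crossing the lower branch downwards. Otherwise cross the upper branch upwards. Either way we still have a probe, and it can now be continued past $x_*$. This contradiction proves the claim.

Stop such a probe just after it first enters an unbounded face. Its projection is embedded, since $x$ increases along it. Push $\lambda$ from $q$ along this projection in a finger of width $\epsilon$, keeping $x$ monotone on both sides of the finger. This changes $\int\beta$ by $O(\epsilon)$, which we cancel by a $C^1$-small bump on a nearby arc without critical points.

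Throughout the move, heights on the finger are within $O(\epsilon)$ of those on the probe. So for small $\epsilon$ the move is a Legendrian isotopy, and the new crossings satisfy the slope condition. No critical point is created, the unbounded faces change only by an isotopy, and the tip of the finger points into an unbounded face. Repeat for each remaining extremum.
\end{proof}

\section{Moduli spaces and transversality}\label{Sec:Moduli}

In this section and the next, $\Lambda\subset\R\times P$ is any generic Legendrian link and $J$ is admissible.

\subsection{Lifting}

Admissibility gives $ds\circ J=-dt-\gamma$ for a $1$-form $\gamma$ on $P$. Conversely, any $\gamma$ together with a complex structure on $P$ determines an admissible $J$. The form $ds+i(dt+\gamma)$ has type $(1,0)$. Since $P$ is open, we can solve $\delbar f=i\gamma^{0,1}$ \cite[Theorem 25.6]{Fo}. Then
\[
w=s+it+f
\]
is holomorphic, and it identifies $(\R\times\R\times P,J)$ with $\C\times P$. We write curves as $U=(w,u)$. For the standard $J$ we may take $f=0$.

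\begin{lemma}[{\cite[Theorem 3.4]{Av}}]\label{Lemma:Lift}
Let $u:\Sigma\to P$ be a non-constant holomorphic map whose boundary arcs lift to $\Lambda$, changing strands at each puncture. Let $T$ be the bounded harmonic function whose boundary values are those of $\Imag w$ on the lifted arcs. Then $u$ is the projection of a curve if and only if $T$ has a single-valued harmonic conjugate. The curve is unique up to translation in $s$.
\end{lemma}

The cited proof, which builds on \cite[Section 7]{ENS}, is written for $P=\C$ and $f=0$. Its analytic part is local at the punctures, where $T$ is a non-zero multiple of $\arg z$ plus a H\"older continuous function. It is unaffected by adding the smooth function $\Imag f$ to the height.

\subsection{Branch orders}

In a holomorphic coordinate $z$ centered at a point of $\dot\Sigma$, and a holomorphic chart centered at its image, $u$ has leading term $az^{k+1}$ with $a\neq0$. At a puncture the leading term is
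\begin{equation}\label{Eq:Asymptotic}
az^{k+\theta/\pi},\qquad a\neq0,
\end{equation}
and this expansion may be differentiated \cite{RS}. Here $\theta\in(0,\pi)$ is the angle of the quadrants which have the sign of the puncture. In both cases we call the integer $k\geq0$ the \emph{order} of $u$. A puncture of order $0$ is a convex corner. Put
\[
B(u)=2\sum_{\zeta\in\operatorname{int}\Sigma}\ord_u(\zeta)+\sum_{\zeta\in\partial\Sigma}\ord_u(\zeta).
\]
Define $B(U)$ in the same way from the orders of vanishing of $dU$, with no contribution from punctures. Thus $U$ is immersed exactly when $B(U)=0$.

\subsection{Automatic transversality}

We use the usual Fredholm setup. Fix $r>2$ and a small exponential weight $\delta>0$ on strip-like ends of width $\pi$. Let $\xi$ range over sections of $\C\oplus u^*TP$ which are tangent to $\R\times\Lambda$ along the boundary and lie in $W^{1,r}_\delta$ up to a constant multiple of $\partial_s$ on each end. Let $Y$ range over compactly supported variations of the complex structure of $\dot\Sigma$. The curve is \emph{regular} if
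\[
(\xi,Y)\mapsto\delbar\xi+\tfrac i2\,dU\circ Y
\]
maps onto $L^r_\delta$. The image is always closed and of finite codimension.

\begin{prop}\label{Prop:Regular}
\be
\item If $B(u)-B(U)>-2\chi$, then $U$ is regular. In particular, disks are regular.
\item After an arbitrarily small admissible perturbation of $J$, every curve whose projection covers some face exactly once is regular.
\ee
\end{prop}

\begin{proof}
Suppose that $U$ is not regular. Then there is a non-zero $(1,0)$-form $\eta=(\omega,\sigma)$ with values in $\C\oplus u^*T^*P$, in the dual space of weight $-\delta$, such that $\Imag\int\eta\wedge(\cdot)$ annihilates the image. Testing against compactly supported $\xi$ shows that $\eta$ is holomorphic and smooth up to the boundary, where it takes real values on $T\partial\dot\Sigma\otimes T(\R\times\Lambda)$. Since $\partial_s$ is tangent to $\R\times\Lambda$, the form $\omega$ is real along the boundary. Testing against $Y$ gives
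\begin{equation}\label{Eq:Quadratic}
\omega\,dw+\sigma\,du=0 .
\end{equation}
In particular $\omega\neq0$.

By reflection, $\omega$ extends to the double of $\Sigma$ away from the punctures. The weight allows at most simple poles there, and the residues are real. Testing against a cut-off copy of $\partial_s$ on each end shows that they vanish. So $\omega$ is a non-zero holomorphic differential on the double, and it has $-2\chi$ zeros.

At a point of $\dot\Sigma$, Equation \eqref{Eq:Quadratic} shows that $\omega$ vanishes to order at least
\[
\max(0,\ord du-\ord dw)=\ord du-\ord dU .
\]
Now suppose that $\omega$ vanishes to order $l$ at a puncture of order $k$. There $dw$ is asymptotic to a non-zero multiple of $dz/z$. By \eqref{Eq:Asymptotic} and \eqref{Eq:Quadratic}, the norm of $\sigma$ in the strip metric is comparable to $|z|^{l+1-k-\theta/\pi}$. The weight forces $l+1-k>\theta/\pi-\delta>0$, so $l\geq k$. Summing over the double gives $-2\chi\geq B(u)-B(U)$. This proves (1).

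For (2), vary $\gamma$ by forms $\dot\gamma$ supported in a small disk in each bounded face. This adds the term $(i(u^*\dot\gamma)^{0,1},0)$ to the linearized operator. If $\eta$ annihilates these terms too, then $\int\Real\omega\wedge u^*\dot\gamma=0$ for all $\dot\gamma$. When some face is covered exactly once, $\omega$ therefore vanishes on an open set, a contradiction. So the universal moduli space of such curves is cut out transversely, and the Sard--Smale theorem applies as in \cite[Chapter 3]{MS}.
\end{proof}

\section{Index computations from line fields}\label{Sec:Index}

\subsection{The index from branch orders}

Along a boundary circle $C$ of $\Sigma$, follow the tangent line of $\lambda$. At each puncture, rotate the incoming line clockwise to the outgoing line. This rotation has angle $\theta$ and sweeps out the quadrants which have the sign of the puncture. Let $\pi\mu_C$ be the total rotation of the resulting loop of lines, relative to a non-singular line field on $P$. The sum of the $\mu_C$ does not depend on that field, and for $P=\C$ neither does any single $\mu_C$.

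Put $e_C=\mu_C+\#\{\text{punctures on }C\}$. The index formula \cite[Theorem A.1]{CEL}, in the form of \cite[Theorem 4.3]{Av}, reads
\begin{equation}\label{Eq:Index}
\ind(U)=e-\chi,\qquad e=\sum_Ce_C .
\end{equation}
For right-angled diagrams in $\C$, the next lemma is \cite[Theorem 4.6]{Av}.

\begin{lemma}\label{Lemma:Branch}
We have $B(u)=e-2\chi$. Equivalently, $B(u)=\ind(U)-\chi=2\ind(U)-e$.
\end{lemma}

\begin{proof}
Remove small disks and half-disks around the critical points and the punctures. The map $u$ immerses the remaining surface $\Sigma'$. So the total turning of $u|_{\partial\Sigma'}$, including corners, is $2\pi\chi(\Sigma')$.

Now let the disks shrink. The half-circle at a puncture of order $k$, with its two corners, contributes $\pi-\theta-k\pi$. A boundary critical point contributes $-k\pi$. An interior one contributes $-2\pi(k+1)$ and lowers the Euler characteristic by one. The rest of the boundary contributes $\pi\sum\mu_C+\sum\theta$. Adding these gives $\pi e-\pi B(u)=2\pi\chi$.
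\end{proof}

\subsection{The index from tangencies}

\begin{lemma}\label{Lemma:Exposed}
The map $u$ misses every unbounded face. Suppose that $q\in\lambda$ is not a double point, and that $\lambda$ is oriented near $q$ with an unbounded face on its right. Then every boundary point mapped to $q$ has order $0$, and $u|_{\partial\Sigma}$ passes through $q$ in the given direction.
\end{lemma}

\begin{proof}
The compact set $u(\Sigma)$ meets each face in an open and closed subset, so it misses the unbounded faces. Near a boundary point of positive order, $u$ covers points on both sides of $\lambda$. Near one of order $0$, it covers the side to the left of the direction of travel.
\end{proof}

Let $V$ be an outward line field. Write $c_V(C)$ for the number of points of $C$ mapped to tangencies of $V$ with $\lambda$. Write $p_V(C)$ for the number of punctures on $C$ whose sign is opposite to that of the quadrants containing $V$.

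\begin{prop}\label{Prop:Tangency}
\be
\item If $V$ is defined on all of $P$, then $e=\sum_C\big(c_V(C)+p_V(C)\big)$. In particular, if $\Lambda$ is $V$-simple, then $e=p+\sum_Cc_V(C)$.
\item If $P=\C$ and $V$ is defined on $\C\setminus\{z\}$, with a radial singularity at $z\notin\lambda$, then
\[
e_C=c_V(C)+p_V(C)+2\wind(u|_C,z).
\]
\ee
\end{prop}

\begin{proof}
Count with signs the passages of the loop of lines through $V$. By Lemma \ref{Lemma:Exposed}, each tangency counts $+1$. A puncture counts $-1$ if $V$ lies in the quadrants of its sign, and $0$ otherwise. After adding the number of punctures on $C$, the total is $c_V(C)+p_V(C)$.

In case (1), we may use $V$ itself to define $\mu_C$. In case (2), the field $V$ turns through the angle $2\pi\wind(u|_C,z)$ along $u|_C$, relative to a constant field. This adds $2\wind(u|_C,z)$ to $\mu_C$.
\end{proof}

\section{Examples of unavoidable curves}\label{Sec:Examples}

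We now prove Theorem \ref{Thm:Sharp}. A curve on a sublink of $\Lambda$ is also a curve on $\Lambda$. For parts (1) and (2) we may therefore replace $\lambda$ by one of its connected components. If $\Lambda$ is not an unlink, then one of these components is not the diagram of an unlink.

By a \emph{polygon} we mean an immersed disk with boundary on $\lambda$, convex corners and embedded interior. By the Riemann mapping theorem and Lemmas \ref{Lemma:Lift} and \ref{Lemma:Branch}, each polygon lifts to a curve with index $1$, excess $2$ and multiplicity $1$. Every bounded face of a connected diagram is a polygon.

\subsection{Branched covers}\label{Sec:Covers}

Composing a curve with a degree $d$ cover of its domain, branched at interior points, multiplies each of $e$, $p$ and $m$ by $d$.

For $d\geq2$, the disk has connected covers of degree $d$ of every type $(g,b)$ with $1\leq b\leq d$. To see this, start with $d-1$ simple branch points whose monodromies multiply to a $d$-cycle. Add $b-1$ more, each of which splits a cycle of the boundary monodromy. Then add $g$ pairs with equal monodromies. Starting instead from the unbranched cyclic cover, the same procedure gives covers of the annulus of every type with $2\leq b\leq2d$.

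Apply this to the lift of a polygon. The cover has $m=d$ and index $2d-\chi$. By the Riemann--Hurwitz formula it has $d-\chi=\ind(U)-d$ interior critical points. Double covers with two branch points have index $4$. Moving the branch points and translating in $s$ gives a five-dimensional family of them, so they are not regular. This proves Theorem \ref{Thm:Sharp}(1).

\subsection{Annuli on non-trivial links}\label{Sec:Annuli}

The following lemma holds for all link diagrams, Legendrian or not.

\begin{lemma}\label{Lemma:Diagram}
Let $D$ be a connected planar diagram of a link which is not an unlink.
\be
\item Some bounded face of $D$ has at least two positive corners.
\item There are a polygon $\Delta$ and an arc $a$ of the link whose projection runs through the interior of $\Delta$ between two smooth points of $\partial\Delta$. The arc passes over $\partial\Delta$ at one end and under it at the other.
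\ee
\end{lemma}

\begin{proof}
We use induction on the number of crossings. Suppose first that some bounded face is a monogon. Up to planar isotopy, $D$ is obtained from a smaller diagram by inserting a small curl in an edge. Apply the lemma to the smaller diagram. The corners of its faces persist in $D$, which gives (1).

For (2), adjust $\partial\Delta$ each time it passes the curl. If the curl lies on the far side, skip it with one convex corner. If it lies on the side of $\Delta$, go around it with two convex corners. If $a$ passes the curl, let it follow the curl.

Now suppose that there is no bounded monogon. Call an edge \emph{alternating} if it is the over-strand at one end and the under-strand at the other. We claim that some alternating edge has bounded faces on both sides.

Otherwise we can isotope $D$ into a round disk so that it touches the boundary circle exactly once on each alternating edge, and nowhere else. The points of contact divide the link into arcs and circles. Each of these is the over-strand at all of its crossings or the under-strand at all of them. Lift the first kind to the upper hemisphere over the disk, and the second kind to the lower hemisphere. The result is a link with diagram $D$ which lies on a sphere. It is an unlink, a contradiction.

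Let $a$ be an edge as in the claim. It is not a loop, since a loop in a connected diagram borders a monogon. The two faces along $a$ are distinct, by checkerboard coloring. Glue them along $a$ to get $\Delta$. At each end of $a$, two adjacent quadrants merge into a smooth boundary point, so (2) holds. Finally, orient $a$ from its over end to its under end. The face on its left has positive corners at both ends of $a$, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}(2)]
Covers of the face in Lemma \ref{Lemma:Diagram}(1) have $p\geq2d$.

Take $\Delta$ and $a$ from Lemma \ref{Lemma:Diagram}(2), and let $T$ be the harmonic function of Lemma \ref{Lemma:Lift} on $\Delta$. The function $\varphi=\Imag w-T$ on $a$ is positive near one end and negative near the other. Choose a smooth family $S_\tau$, $0\leq\tau\leq1$, of subarcs of the interior of $a$, with $\varphi>0$ on $S_0$ and $\varphi<0$ on $S_1$. Take them so short that their projections are embedded.

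Cutting $\Delta$ along $S_\tau$ gives a holomorphic annulus $u_\tau$ with boundary on $\lambda$. Its only branching consists of two boundary critical points of order $1$, at the tips of the slit. Its harmonic function is $T+\psi_\tau$, where $\psi_\tau$ is harmonic, vanishes on $\partial\Delta$, and equals $\varphi$ on the slit. Since $T$ has a conjugate on $\Delta$, the annulus lifts exactly when the flux of $\psi_\tau$ through the slit vanishes.

By Green's formula, this flux is $\int\langle\nabla\psi_\tau,\nabla\nu_\tau\rangle$, where $\nu_\tau$ is the harmonic measure of the slit. It is continuous in $\tau$. Indeed, pull back by a compactly supported isotopy of $\Delta$ carrying $S_0$ to $S_\tau$. Then $\psi_\tau$ and $\nu_\tau$ become $H^1$ solutions of Dirichlet problems on a fixed domain, with continuously varying coefficients and data.

On a round model of the annulus, the flux is a positive multiple of the mean of $\varphi$ over the inner circle. So it is positive at $\tau=0$ and negative at $\tau=1$, and some $u_\tau$ lifts. By Lemma \ref{Lemma:Branch} the lift has index $2$. It has $e=2$ and $m=1$, and its covers from Section \ref{Sec:Covers} supply the remaining curves.
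\end{proof}

\subsection{Unknots without low-index annuli}

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}(3)]
Eliashberg and Fraser \cite{EF} proved that Legendrian unknots are classified by $(\tb,\rot)$. The possible values are the pairs $(1-k_+-k_-,\,k_+-k_-)$ with integers $k_\pm\geq1$. Like them, we build representatives from trees.

Choose a planar tree whose bipartition has $k_+$ and $k_-$ vertices. Place a disk, or \emph{lobe}, at each vertex, with area equal to the valence. Let adjacent lobes meet at a corner, so that the boundaries form one immersed circle $\lambda$ with a transverse double point for each edge. This circle runs counterclockwise around one class of lobes and clockwise around the other. The two classes have the same total area, so $\lambda$ lifts to a closed Legendrian curve.

By Stokes' theorem, the jumps in $t$ at the corners of a lobe add up to its area. Induction from the leaves shows that every jump equals $1$. So the lift is embedded, and every crossing looks like that of the standard figure-eight diagram of the unknot. Hence $\tb=1-k_+-k_-$ and $\rot=k_+-k_-$. Removing leaves by Reidemeister I moves shows that the knot is smoothly trivial. Every Legendrian unknot therefore has such a representative.

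Let $U$ be a curve on it. The map $u$ is open and misses the unbounded face, so it is a branched cover of a single lobe, of some degree $d$. If $\Sigma$ is not a disk, then $d\geq2$ and $\ind(U)=2d-\chi\geq4$.
\end{proof}

\section{Restrictions on $J$-curves in the normal forms}\label{Sec:Restrictions}

\subsection{Multiplicities on polygonal links}

Multiplicities, winding numbers and the numbers $e_C$ are unchanged by orientation-preserving diffeomorphisms of $\C$. The count in Proposition \ref{Prop:Tangency} can therefore be made in the straight model.

\begin{prop}\label{Prop:Multiplicity}
If $\Lambda$ is polygonal, then $e_C\geq2\wind(u|_C,z)$ for every boundary circle $C$ and every $z\notin\lambda$. Consequently $e\geq2m$.
\end{prop}

\begin{proof}
Work in the straight model. Move $z$ within its face so that it lies on none of the lines containing the straight segments. Let $V$ be the radial line field about $z$. It is transverse to the segments, so all tangencies lie in the interiors of bends.

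At a tangency, the direction of $V$ is stationary along $\lambda$. The angle from $V$ to $T\lambda$ therefore has derivative equal to the curvature, which is non-zero. When the bend is oriented so that the curvature is positive, its outer side is on the right. Hence $V$ is outward, and Proposition \ref{Prop:Tangency}(2) gives the first inequality. The winding numbers add up to the degree of $u$ over $z$, which equals $m$ for a suitable face.
\end{proof}

\subsection{Curves of minimal excess}

\begin{prop}\label{Prop:Slits}
Suppose that $\Lambda$ is polygonal and $e=2$. Then $u$ is obtained from an embedded disk with convex corners by cutting $b-1$ disjoint slits.
\end{prop}

\begin{proof}
By Proposition \ref{Prop:Multiplicity} we have $m=1$. So the interior of $\Sigma$ embeds in the plane, and $g=0$. In the straight model,
\begin{equation}\label{Eq:Turning}
\pi e_C=(\text{turning of }u|_C\text{ along bends})+\sum_{\text{punctures on }C}(\pi-\theta),
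\end{equation}
where the angles $\theta\in(0,\pi)$ are now measured in the model. By Lemma \ref{Lemma:Exposed}, the boundary can only turn left along a bend. Hence $e_C\geq0$, and equality holds only if $C$ has no punctures and is mapped into one straight segment.

Some circle $C_0$ has positive winding number about a point of the image, so $e_{C_0}\geq2$. Each of the other $b-1$ circles then has $e_C=0$. A circle mapped into a segment must reverse direction at least twice, so it contributes at least $2$ to $B(u)$. But Lemma \ref{Lemma:Branch} gives $B(u)=2(b-1)$. Each of these circles therefore has exactly two critical points, both of order $1$, and $u$ has no other branching.

Each such circle runs once back and forth along an interval, with the surface lying on opposite sides of the interval during the two passes. Glue the two passes together. This produces an immersed disk with convex corners, from which $u$ is recovered by cutting slits. By \eqref{Eq:Turning}, the boundary of this disk turns only to the left in the straight model, through a total angle of $2\pi$. So it is a simple convex curve, and the disk is embedded.
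\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}

Put the link in the position of Proposition \ref{Prop:Staircase}. Proposition \ref{Prop:Tangency}(1) gives $e\geq p$, and Proposition \ref{Prop:Multiplicity} gives $e\geq2m\geq2$. Together with \eqref{Eq:Index}, this is \eqref{Eq:Main}.

\emph{Curves of index $1$.} Here $(e,\chi)=(2,1)$, so $U$ is a disk with $p\leq2$. By Proposition \ref{Prop:Slits}, $u$ is an embedding. The curve is then determined, up to reparameterization and translation, by the set of faces which $u$ covers. There are finitely many such sets.

\emph{Curves of index $2$, and of index $2-\chi$.} In index $2$, the pair $(e,\chi)$ is $(3,1)$ or $(2,0)$. In both cases $m=1$ and $p\leq e$. The condition $\ind(U)=2-\chi$ says that $e=2$. Proposition \ref{Prop:Slits} then applies, and $\ind(U)=b$. The disk before slitting lifts to a curve of index $1$, by Lemmas \ref{Lemma:Lift} and \ref{Lemma:Branch}.

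\emph{Genus.} A surface of positive genus does not embed in the plane. So $g\geq1$ implies $m\geq2$, and $\ind(U)\geq4-\chi=2g+b+2$.

\emph{Interior critical points.} If there are $Z>0$ of them, then $m\geq2$ and $e\geq4$. Lemma \ref{Lemma:Branch} gives $2Z\leq B(u)\leq2\ind(U)-4$.

\emph{Regularity.} For an immersed curve, $B(u)-B(U)=e-2\chi>-2\chi$, so Proposition \ref{Prop:Regular}(1) applies. It also applies to all disks. Any other curve of index at most $3$ has $e\leq3$ and hence $m=1$, so Proposition \ref{Prop:Regular}(2) applies. \qed

\subsection{Proof of Theorem \ref{Thm:Surfaces}}

By Proposition \ref{Prop:Fingers} we may assume that $\Lambda$ is $V$-simple for $V=\ker dx$. Left-right-simple links already have this property. Call a point of $\partial\Sigma$ \emph{special} if it is a positive puncture or is mapped to a critical point of $x|_\Lambda$. By Proposition \ref{Prop:Tangency}(1), there are exactly $e$ special points.

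\emph{The index bound.} Every local extremum of $h=x\circ u$ on $\Sigma$ is a special point of order $0$. Indeed, at any other point the leading term of $u$ covers a sector with a vertical direction in its interior. Since $h$ has a maximum and a minimum, $e\geq\max(p,2)$. If $u$ is a $d$-fold cover, the maximum and the minimum are each attained at $d$ or more boundary points. So $e\geq2d$, and $d\geq2$ gives $\ind(U)\geq3$.

\emph{Multiplicity.} For generic $x_0$, the level set $h^{-1}(x_0)$ is a compact $1$-manifold along which $y\circ u$ has no critical points. It therefore consists of some number $n$ of arcs, on each of which $u$ is injective. Cut $\Sigma$ along these arcs. The Euler characteristics of the pieces add up to $\chi+n$, and each is at most $1$. Every piece contains a local extremum of $h$, so there are at most $e$ pieces. Hence $n\leq e-\chi=\ind(U)$. Choosing $x_0$ to meet a face of greatest multiplicity gives $m\leq\ind(U)$.

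\emph{Embeddedness.} Suppose that $e=2$ and that all points of $\partial\Sigma$ have order $0$. Then $h|_{\partial\Sigma}$ is strictly monotone away from the two special points, including across negative corners. Every intermediate level of $h$ thus contains exactly two boundary points. So $n=1$ in the preceding paragraph, $m=1$, and $u$ has no interior critical points. Every intermediate level is now a single arc on which $y\circ u$ is strictly monotone, and $u$ is an embedding.

A curve of index $1$ has $(e,\chi)=(2,1)$ and $B(u)=0$, so this argument applies to it. Finiteness follows as before, which proves item (1).

\emph{Interior critical points.} Suppose that there are $Z>0$ of them. By what we just proved, either $e\geq3$ or some point of $\partial\Sigma$ has positive order. In both cases Lemma \ref{Lemma:Branch} gives $2Z\leq2\ind(U)-3$. This proves item (4).

\emph{Regularity.} Immersed curves and disks are regular as before, because $e>0$. Any other curve of index at most $3$ has $e\leq3$. Then $h$ has only one local maximum or only one local minimum. This point has order $0$, so $u$ is injective near it. Values of $h$ close to that extreme value are attained only near this point. So some face is covered exactly once, and Proposition \ref{Prop:Regular}(2) completes the proof of item (5). \qed

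\end{document}
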